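\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}
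\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Smallest rigid graphs for matrix norms]{The smallest rigid graphs for unitarily invariant matrix norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A conjecture of Kitson and Levene is proved in full. Let $X$ be the space of real, complex, symmetric or hermitian $n\times n$ matrices, of real dimension $k$, with any unitarily invariant norm other than a multiple of the Frobenius norm. The complete graph $K_m$ is shown to have an infinitesimally rigid placement in $X$ for all $m\ge 2k$ in the real case and all $m\ge 2k-1$ in the complex case. Both bounds are sharp, and the maximal rank of the rigidity matrix of $K_m$ is determined for every $m$. No smoothness or strict convexity is assumed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

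A \emph{bar-joint framework} $(G,p)$ in a normed space $X$ assigns a point $p_i\in X$ to each vertex $i$ of a finite simple graph $G$, with distinct points at the ends of each edge. It is \emph{infinitesimally rigid} if every first-order motion of the points which preserves the edge lengths comes from a rigid motion of $X$. In Euclidean space every complete graph has such a placement. For other norms the isometry group is smaller, and deciding which complete graphs are rigid is already a substantial problem. It is settled for normed planes \cite{dewar,kit-pow}; for $\ell_p$-spaces of higher dimension see \cite{dkn}.

Kitson and Levene \cite{kit-lev} initiated rigidity theory for the space $\cM_n(\bF)$ of $n\times n$ matrices over $\bF\in\{\bR,\bC\}$, and its subspace $\cH_n(\bF)$ of hermitian matrices, with a unitarily invariant norm. Let $k$ be the real dimension of the space, and put $l=2k-n$ if $\bF=\bR$ and $l=2k-1$ if $\bF=\bC$. For a class of \emph{admissible} norms, which excludes multiples of the Frobenius norm, they showed that a full, well-positioned and infinitesimally rigid framework on $m$ vertices has at least $km-l$ edges. For $m\ge3$ this forces $m\ge 2k$ in the real case and $m\ge 2k-1$ in the complex case. They conjectured that $K_m$ is rigid throughout these ranges, for every admissible norm \cite[Section~3]{kit-lev}, and verified this for the trace norm on $\cH_2(\bF)$. Further norms on $\cH_2(\bR)$ are covered by the work of Cruickshank, Kastis, Kitson and Schulze on mixed norms \cite{ckks} and of Dewar and Kitson on cylindrical and conical spaces \cite{dew-kit}. We know of no earlier case with $n\ge3$.

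In this article we prove the conjecture for all four families of spaces, all $n\ge2$, and all unitarily invariant norms other than multiples of the Frobenius norm (Theorem~\ref{thm:main}). More precisely, we show that the maximal rank of the rigidity matrix of $K_m$ is
\[\min\Big\{\binom m2,\ km-l\Big\}\qquad(m\ge2),\]
and we exhibit a smallest minimally rigid graph which does not depend on the norm.

In Section~\ref{sec:models} we replace the gradient of the norm by a polynomial map without increasing the rank (Proposition~\ref{prop:model}). The first step is smoothing by integration over a parameter, a device from the regularity theory of functional equations \cite{jarai}. In Section~\ref{sec:ext} we study the effect of adding one coordinate and two vertices to a system of polynomial rigidity equations (Proposition~\ref{prop:ext}). The old vertices are specialised to a hyperplane, as in Whiteley's coning \cite{whiteley} and in the Horace method for polynomial interpolation \cite{ale-hir}. In Section~\ref{sec:roots} we use this to pass from the diagonal matrices to the whole space, one coordinate at a time. Section~\ref{sec:complete} treats the remaining norms on $2\times2$ matrices and completes the proof.

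\subsection{Preliminaries}

Throughout, $n\ge2$, $X\in\{\cM_n(\bF),\cH_n(\bF)\}$, and $\|\cdot\|$ is a unitarily invariant norm which is not a multiple of the Frobenius norm. Put $\ip xy=\re\trace(xy^*)$. We identify the space $\fa$ of real diagonal matrices with $\bR^n$ and write $g(\lambda)=\|\diag(\lambda)\|$. The norm $g$ is invariant under permutations and sign changes, and is not a multiple of the Euclidean norm.

Let $\cK$ be the identity component of the group of maps $x\mapsto uxw$ on $\cM_n(\bF)$, or $x\mapsto uxu^*$ on $\cH_n(\bF)$, where $u,w$ are unitary over $\bF$. Then $\dim\cK=l-k$ and $X=\cK\fa$. Let $W$ be the group of maps of $\fa$ induced by those elements of $\cK$ which preserve $\fa$. It contains the permutation group $S_n$, and for $\cM_n(\bC)$ it also contains all sign changes. Call $\lambda\in\fa$ \emph{regular} if the $2n$ numbers $\pm\lambda_i$ are distinct. The orbit $\cK\lambda$ then has tangent space $\fa^\perp$ at $\lambda$.

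Let $D\subset X$ be the set where the norm is differentiable, and let $\varphi\colon D\to X$ be its gradient. The complement of $D$ is null and $\varphi$ is bounded and continuous on $D$ \cite[Theorem~25.5]{rockafellar}. As the gradient of a convex function, $\varphi$ has locally bounded variation \cite[Chapter~6]{eva-gar}. By $\cK$-invariance, $\varphi(\lambda)=\nabla g(\lambda)$ for almost all $\lambda\in\fa$.

Let $G$ have vertices $1,\dots,m$ and edge set $E$. For $e=ij$ with $i<j$ and $p\in X^m$, write $p_e=p_i-p_j$. For $v\in X^E$ define
\[R(v)\colon X^m\to\bR^E,\qquad u\mapsto(\ip{v_e}{u_e})_{e\in E}.\]
The framework $(G,p)$ is \emph{well-positioned} if every $p_e$ lies in $D$. Its \emph{rigidity matrix} is then $R(v)$ with $v_e=\varphi(p_e)$, and the kernel of this matrix is the space of \emph{infinitesimal flexes}. Restrictions to $p$ of infinitesimal rigid motions of $X$ are \emph{trivial} flexes, and $(G,p)$ is infinitesimally rigid if there are no others. It is \emph{minimally} so if deleting any edge destroys this property. It is \emph{full} if no non-zero infinitesimal rigid motion vanishes at all the points $p_i$. These motions are affine maps, so $(G,p)$ is full if the $p_i$ affinely span $X$ \cite[Sections~2 and~3]{kit-lev}.

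We write $\rho(G)$ for the maximal rank of the rigidity matrix over well-positioned placements. By continuity of $\varphi$, it is attained at a placement in general position with all differences in $D$. Finally, let $G_X=K_{2k-1}$ if $\bF=\bC$, and let $G_X$ be $K_{2k-1}$ together with one further vertex of degree $k+n-1$ if $\bF=\bR$. In both cases $|E(G_X)|=k|V(G_X)|-l$. Our main task is to prove that
\begin{equation}\label{eq:goal}
\rho(G_X)=|E(G_X)|.
\end{equation}
The word \emph{generic} means outside a proper algebraic subset.

\section{Polynomial models for unitarily invariant norms}\label{sec:models}

In this section we construct a polynomial substitute for $\nabla g$ with no linear symmetries. We take $G=G_X$ and $\rho=\rho(G)$. All that is used about $G$ is that every vertex has degree at least two.

\subsection{Smoothing the support functionals}

\begin{lemma}\label{lem:smooth}
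There are a dense open $\cK$-invariant cone $\Omega\subset X$ and a $C^\infty$ field $\cV$ of subspaces of $X$ on $\Omega$, of locally constant dimension, such that
\begin{enumerate}[(i)]
\item $\cV(t\kappa x)=\kappa\cV(x)$ for $t>0$ and $\kappa\in\cK$;
\item $\varphi(x)\in\cV(x)$ for $x\in\Omega\cap D$; and
\item $\rank R(v)\le\rho$ whenever $p_e\in\Omega$ and $v_e\in\cV(p_e)$ for all $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first allow a different cone $\Omega_e$ and field $\cV_e$ for each edge, and require (iii) only for well-positioned $p$. Start with $\Omega_e=X\setminus\{0\}$ and $\cV_e=\bR\varphi$ on $D$. We shall replace these, one edge at a time, by locally Lipschitz fields.

Fix $e=ij$. A minor of $R(v)$ of order $\rho+1$ which uses row $e$ has the form $\ip{v_e}{\mu(v)}$, where $\mu$ is an $X$-valued polynomial in the other $v_f$. For $z\in X$, let $T_e(z)$ be the span of the vectors $\mu(v)$, over all such minors and all $p,v$ with
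\[p_e=z,\qquad p_f\in\Omega_f\cap D,\qquad v_f\in\cV_f(p_f)\quad(f\ne e).\]
The field $T_e$ satisfies (i), and $\varphi(z)\perp T_e(z)$ for $z\in D$.

Fix admissible data $p_h$ for $h\ne i,j$ and $v_f$ for the edges $f$ disjoint from $e$. For each $f\neq e$ meeting $e$, take a smooth cut-off function $\chi_f\ge0$ with compact support in $\Omega_f$, and a section of $\cV_f$ near that support. This section is to be $\varphi$ if $f$ has not yet been treated, and Lipschitz otherwise; let $v_f$ be its value at $p_f$. With $p_i=y+z$ and $p_j=y$, put
\begin{equation}\label{eq:conv}
w(z)=\int_X\Big(\prod_f\chi_f(p_f)\Big)\mu(v)\,dy\ \in T_e(z).
\end{equation}
Shrinking the supports and using continuity of the sections on $D$, we see that the vectors $w(z)$ span $T_e(z)$. Each coordinate of $w$ is a finite sum of integrals $\int\alpha(y+z)\beta(y)\,dy$, where $\alpha$ and $\beta$ are bounded, compactly supported and of bounded variation. Hence $w$ is Lipschitz. It follows that $\dim T_e$ is lower semicontinuous, and so is locally constant on a dense open invariant cone. Take this cone as the new $\Omega_e$ and $T_e^\perp$ as the new $\cV_e$. Properties (i)--(iii) persist.

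Once every edge has been treated, define $T_e'$ in the same way from the final fields. Then $T_e'\supseteq T_e$, because the fields have only grown and the placements lost by shrinking the cones are limits of the remaining ones with the same $p_e$. On the other hand $T_e'\perp\cV_e$ on $\Omega_e\cap D$ by (iii), and hence on $\Omega_e$, since $T'_e$ is spanned by continuous maps. Thus $\cV_e^\perp$ is spanned on $\Omega_e$ by maps \eqref{eq:conv} formed from the final fields. These maps are $C^1$, since $\alpha$ and $\beta$ are now Lipschitz. If all the fields are $C^r$ then the maps are $C^{2r}$. So every $\cV_e$ is $C^\infty$.

Let $\cV=\bigcap_e\cV_e$, on the dense open subset of $\bigcap_e\Omega_e$ where its dimension is locally constant. Property (iii) extends to all $p$ by continuity.
\end{proof}

\subsection{Polynomial fields}

\begin{lemma}\label{lem:flat}
Let $\mathcal E$ be a finite dimensional space of smooth maps on an open set $U\subset X$, no non-zero member of which vanishes on a non-empty open set. Then there is a dense open set of points at which no non-zero member has zero Taylor series.
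\end{lemma}

\begin{proof}
Let $Z_r(x)$ consist of the members whose derivatives of order at most $r$ vanish at $x$. Choose $r$, and $x$ in a given open set, to minimise $\dim Z_r(x)$. By semicontinuity, $Z_r=Z_{r+1}$ is a smooth bundle near $x$. For a smooth section $y\mapsto f_y$, differentiating $(\partial^\beta f_y)(y)=0$ for $|\beta|\le r$ shows that the derivatives of the section lie in $Z_r(y)$. So $Z_r$ is constant near $x$. Its members vanish near $x$, and therefore $Z_r=0$ there.
\end{proof}

For a module $\cC$ of polynomial maps we write $\cC(x)=\{c(x):c\in\cC\}$.

\begin{proposition}\label{prop:poly}
Every non-empty open set $O\subset\fa$ contains a non-empty open set $O'$ for which there is a graded $W$-invariant module $\cC$ of polynomial maps $\fa\to\fa$, closed under division by common factors, such that
\begin{enumerate}[(i)]
\item $\nabla g(\lambda)\in\cC(\lambda)$ for almost all $\lambda\in O'$; and
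\item there is a non-empty Zariski open set $Z\subset\fa$ such that $\rank R(v)\le\rho$ whenever $p_e=\kappa_e\lambda_e$ and $v_e\in\kappa_e\cC(\lambda_e)$, with $\kappa_e\in\cK$ and $\lambda_e\in Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $O$ consists of regular points, so that $\cK O$ is open. For non-empty open $U\subset\Omega\cap\cK O$, let $\cN(U)$ be the module of polynomial maps $X\to X$ which are orthogonal to $\cV$ on $U$. By the ascending chain condition, choose $U$ so that $\cN=\cN(U)$ does not grow when $U$ is shrunk. Then $\cN$ is invariant under small dilations and under elements of $\cK$ near the identity. Hence it is graded and $\cK$-invariant. Let $\Pi(x)$ be the orthogonal projection onto $\cV(x)$. By Lemma~\ref{lem:flat} in each degree, and Baire's theorem, there is a non-zero $x_0\in U$ such that a polynomial map $w$ lies in $\cN$ whenever $\Pi w$ has zero Taylor series at $x_0$.

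Let $\cS$ be the graded module of polynomial maps pointwise orthogonal to $\cN$. We claim that
\begin{equation}\label{eq:claim}
\rank R(v)\le\rho\quad\text{whenever $p\in X^m$ and $v_e\in\cS(p_e)$ for all $e$.}
\end{equation}
Write $p_i=t_ix_0+q_i$ with $q_i\in x_0^\perp$, so that $p_e=t_e(x_0+s_e)$ with $s_e=q_e/t_e$. Take $v_e=a_e(s_e)$, where $a_e(s)$ is the Taylor series of a section of $\cV(x_0+s)$. Applying Lemma~\ref{lem:smooth} with $t_1>\dots>t_m$ and $q$ small shows that all minors of order $\rho+1$ vanish in $\bR(t)[[q]]$. We show that, one edge at a time, $a_e$ may be replaced by $s\mapsto a(x_0+s)$ for any homogeneous $a\in\cS$. This will prove \eqref{eq:claim}.

Let $e=ij$, fix the other series, and consider a minor $\ip{a_e(s_e)}{\mu}$ which uses row $e$. The coefficients of $\mu$ as a series in $q$ have only the $t_f$ with $f\ne e$ in their denominators. Substitute $t_i=t_j+\zeta$ and $q_i=q_j+\zeta s$, so that $s_e=s$, and expand in $\zeta$. No negative power of $\zeta$ occurs in $\mu$, and a monomial of degree $r$ in $s$ is always accompanied by a factor $\zeta^r$. So the coefficient in $\mu$ of each monomial in $\zeta$ and $(q_h)_{h\ne i}$ is a \emph{polynomial} in $s$ over the field $\bR(t_h:h\ne i)$. Expanding in a basis of this field over $\bR$, we obtain a family of real polynomial maps $w(s)$ such that the minor vanishes if and only if $\ip{a_e(s)}{w(s)}=0$ for all of them. This holds for the Taylor series of every section of $\cV$. By the choice of $x_0$, the homogenisation of each $w$ lies in $\cN$. Thus it also holds for $a\in\cS$, as required.

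On the $\cK$-invariant Zariski open set where $\dim\cN(x)$ is maximal, Cramer's rule gives $\cS(x)=\cN(x)^\perp$. Let $Z$ be the intersection of this set with $\fa$, and let $\cC$ consist of the polynomial maps $c\colon\fa\to\fa$ with $c(\lambda)\perp\cN(\lambda)$ for all $\lambda$. Then (ii) follows from \eqref{eq:claim}. Since $\cC(\lambda)=\fa\cap\cN(\lambda)^\perp$ for generic $\lambda$, (i) holds with $O'=O\cap\cK U$.
\end{proof}

\subsection{Linear symmetries}

For a non-empty open set $O\subset\bR^n$, put
\[\fg(O)=\{A\in\cM_n(\bR):\ \nabla g(\lambda)\cdot A\lambda=0\text{ for almost all }\lambda\in O\}.\]
The condition says that the vector field $A\lambda$ annihilates $g$ as a distribution on $O$, so $\fg(O)$ is a Lie algebra. The group $W$ acts on $\cM_n(\bR)$ by conjugation. Consider the following property.
\begin{itemize}
\item[(A)] There is a non-empty open set $O$ such that, for every non-empty open $O'\subset O$, the space $\fg(O')$ contains no non-zero $W$-invariant subspace.
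\end{itemize}

\begin{lemma}\label{lem:A}
Property \textup{(A)} holds if $n\ge3$ or $X=\cM_2(\bC)$.
\end{lemma}

\begin{proof}
Since $g$ is not Euclidean and $\nabla g$ is continuous where defined, there is a non-empty open set $O\subset\{\lambda_1>\dots>\lambda_n>0\}$ on which $\nabla g(\lambda)$ is never parallel to $\lambda$. Shrinking $O$, we may assume that $\fg=\fg(O)$ does not grow when $O$ is shrunk further. By convexity and symmetry, $z=\nabla g(x)$ always satisfies $z_ix_i\ge0$ and $(z_i-z_j)(x_i-x_j)\ge0$. In particular $z_1\ge\dots\ge z_n\ge0$ and $z_1>0$ on $O$.

For $\cM_2(\bC)$, the action of $W$ on $\cM_2(\bR)$ is a sum of four distinct characters. The corresponding expressions $z\cdot A\lambda$ are $z_1\lambda_1\pm z_2\lambda_2$ and $z_1\lambda_2\pm z_2\lambda_1$. None vanishes on $O$, so (A) holds.

Let $n\ge3$, and suppose that (A) fails for $\eps O$ for every sign vector $\eps\in\{\pm1\}^n$, acting coordinatewise. We claim that each $\eps$ satisfies one of the following:
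\begin{enumerate}[(a)]
\item $\nabla g(\lambda)\in\spn\{\lambda,\eps\}$ for almost all $\lambda\in O$;
\item $\fg$ contains $aI+\eps\eps^T$ for some $a\in\bR$.
\end{enumerate}
Work on $\eps O$, with $x=\eps\lambda$ and $z=\nabla g(x)$. There (a) says that $z\in\spn\{x,\one\}$, where $\one=(1,\dots,1)^T$. By assumption $\fg(\eps O)$ contains an irreducible $S_n$-submodule of $\cM_n(\bR)$. There are four types of these.

\emph{The trivial type}, spanned by $aI+b\one\one^T$. Since $z\cdot x>0$, we have $b\ne0$, which gives (b).

\emph{The skew matrices annihilating $\one$.} These give (a).

\emph{The symmetric matrices with zero diagonal annihilating $\one$}, for $n\ge4$. These give $(z_i-z_j)(x_h-x_r)+(z_h-z_r)(x_i-x_j)=0$ for distinct $i,j,h,r$. The inequalities above force $z_i=z_j$, so (a) holds.

\emph{The standard type}, consisting of the matrices $A_v=a\diag(v)+b\,v\one^T+b'\one v^T$ with $v\perp\one$, for fixed $(a,b,b')\ne0$. Put $S=\one\cdot z$ and $T=\one\cdot x$. Then $az_ix_i+bTz_i+b'Sx_i$ is independent of $i$. If $a=0\ne b$ we get (a). If $a=b=0$ then $S=0$, which gives (b). Otherwise take $a=1$ and compute
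\[[A_v,A_w]=(b+b'+nbb')(vw^T-wv^T).\]
If the scalar factor is non-zero, we get (a) as for the second type. If it is zero, then $I+b\one\one^T$ has inverse $I+b'\one\one^T$. In the coordinates $y=(I+b\one\one^T)x$, the product $y_i\,\partial g/\partial y_i=(x_i+bT)(z_i+b'S)$ is independent of $i$, and so equals $g/n$. Then $g$ is locally a positive multiple of $|y_1\cdots y_n|^{1/n}$, which is not convex. This proves the claim.

Two non-parallel sign vectors cannot both satisfy (a), since $\nabla g(\lambda)$ would then be parallel to $\lambda$. So one of $\one$ and $(1,\dots,1,-1)^T$, say $\eps$, satisfies (b), as does some $\eps'$ which differs from $\eps$ in one place. Note that $\eps\cdot\nabla g>0$ on $O$ and $\eps\cdot\eps'=n-2\ne0$. Taking a commutator gives $J=\eps\eps'^T-\eps'\eps^T\in\fg$. So the projections of $\nabla g(\lambda)$ and $\lambda$ to the plane $\spn\{\eps,\eps'\}$ are parallel. But $\fg$ also contains $[\eps\eps^T,J]$, which is a non-zero symmetric map supported on that plane. Hence the projection of $\nabla g$ vanishes, contradicting $\eps\cdot\nabla g>0$.
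\end{proof}

\subsection{The choice of model}

\begin{definition}
A \emph{model} is a homogeneous map $c$ which belongs to a module $\cC$ as in Proposition~\ref{prop:poly} and has the following properties.
\begin{itemize}
\item[(M1)] If $c(\lambda)\cdot A\lambda=0$ identically, then $A=0$.
\item[(M2)] If $n\ge3$ then, for all $i<j$, the set of complex poles of the rational map $(\lambda_i-\lambda_j)\,c/(c_i-c_j)$ is not contained in a hyperplane.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:model}
If \textup{(A)} holds, then there is a model.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:poly} to the set $O$ in (A). The matrices $A$ with $A\lambda\perp\cC(\lambda)$ for all $\lambda$ form a $W$-invariant subspace of $\fg(O')$, which is therefore zero. So the tensors $v\otimes\lambda$ with $v\in\cC(\lambda)$ span $\bR^n\otimes\bR^n$.

Suppose that $\dim\cC(\lambda)\ge2$ for generic $\lambda$. At finitely many pairwise non-parallel points $\lambda$, the value of a homogeneous $c\in\cC$ can be prescribed freely in $\cC(\lambda)$. We prescribe $n^2$ values to ensure (M1). For each $i<j$, we also prescribe $c\ne0$ and $c_i=c_j$ at $n$ further generic points. These points span $\bR^n$ and are poles, so (M2) holds.

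Otherwise $\cC$ is generated by one homogeneous map $c$ whose coordinates have no common factor. Then (M1) holds, and we may assume that $n\ge3$. As $\nabla g$ is parallel to $c$ on $O'$, the algebra $\fg$ vanishes on every non-empty open subset of $\eps O'$, for every sign vector $\eps$. Apply Proposition~\ref{prop:poly} to each $\eps O'$. If one of the resulting modules has rank at least two, the previous paragraph applies. If not, they are generated by the maps $\eps c(\eps\lambda)$. Their $S_n$-invariance gives
\[c(w\lambda)=\chi(w)\,wc(\lambda)\]
for a real character $\chi$ of the group generated by the permutations and the even sign changes. The map $\iota_{ij}$ which changes the signs of $\lambda_i$ and $\lambda_j$ is a product of two conjugate reflections in this group, so $\chi(\iota_{ij})=1$. With $P=c_1-c_2$, it follows that
\[P\circ\iota_{12}=-P,\qquad 2c_1=P+P\circ\iota_{23}.\]

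Suppose that (M2) fails; by symmetry it fails for $i=1$, $j=2$. Then $P$ is a multiple of $t^r$ or of $(\lambda_1-\lambda_2)t^r$, for a linear form $t$. By the first identity we may take $t$ to involve only $\lambda_1,\lambda_2$, or only $\lambda_3,\dots,\lambda_n$. Note that $c_1$ is invariant up to sign under permutations of $\lambda_2,\dots,\lambda_n$.

In the first case $c_1$ depends only on $\lambda_1,\lambda_2$, and hence only on $\lambda_1$. So $P$ is a multiple of $\lambda_1^h\pm\lambda_2^h$ with $h$ odd. This has $h$ distinct linear factors, so $h=1$. In the second case $P$, and hence $c_1$, is a linear form in $(\lambda_1,\lambda_2)$ with coefficients in the other variables. The same then holds for $c_1$ and each pair $(\lambda_1,\lambda_i)$. Being homogeneous, $c_1$ is a multiple of $\lambda_1$ or of $\lambda_2\cdots\lambda_n$. In all cases $c_1\lambda_2=\pm c_2\lambda_1$ or $c_1\lambda_1=\pm c_2\lambda_2$, contrary to (M1).
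\end{proof}

\section{Coordinate extensions}\label{sec:ext}

This section is algebraic and we work over $\bC$. We show that adding a coordinate and two vertices moves a system of rigidity equations closer to maximal rank, provided it has a flex which is not globally defined.

\subsection{Systems}

A \emph{system} on $\bC^d$ is a pair $(\Phi,\Theta)$. Here $\Phi$ is a homogeneous rational map $\bC^d\to\bC^d$ with linearly independent coordinates, and $\Theta$ is a finite dimensional space of rational functions, homogeneous of degree $\deg\Phi+1$. A \emph{flex} at $p\in(\bC^d)^m$ is a pair $(u,F)\in(\bC^d)^m\times\Theta$ with
\begin{equation}\label{eq:flex}
\Phi(p_i-p_j)\cdot(u_i-u_j)+F(p_i-p_j)=0\qquad(i<j).
\end{equation}
Interchanging $i$ and $j$ changes this equation at most by a sign. A \emph{stress} is a linear dependency among these equations. Let $\nu_m$ and $\sigma_m$ be the dimensions of the spaces of flexes and of stresses at generic $p$. Then
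\begin{equation}\label{eq:count}
\nu_m=dm+\dim\Theta-\tbinom m2+\sigma_m.
\end{equation}
A \emph{global flex} is a pair $(\hat u,F)$, with $\hat u$ a rational vector field and $F\in\Theta$, such that
\[\Phi(x-x')\cdot(\hat u(x)-\hat u(x'))+F(x-x')=0\]
identically. Let $\tau$ be the dimension of the space of global flexes.

We often use the fact that evaluation at $r$ generic points has rank $\min\{r,\dim\cL\}$ on any finite dimensional space $\cL$ of rational functions. For instance, the values of $\Phi$ at $d$ generic points form a basis of $\bC^d$.

\begin{lemma}\label{lem:global}
Let $m\ge d+2$. Suppose that for generic $p$, every flex $(u,F)$ at $p$ and every $\xi\in\bC^d$, there is $w\in\bC^d$ such that
\begin{equation}\label{eq:first}
\partial_\xi\big[\Phi(x-p_j)\cdot(u_1-u_j)+F(x-p_j)\big]_{x=p_1}=\Phi(p_1-p_j)\cdot w
\end{equation}
for $2\le j\le m$. Then $\nu_m\le\tau$.
\end{lemma}

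\begin{proof}
Let $Y(x)$ be the space of tuples $(u_2,\dots,u_m,F)$ arising from flexes at $(x,p_2,\dots,p_m)$. Differentiate a local family of such flexes as $x$ moves in the direction $\xi$. By \eqref{eq:first}, $(\dot u_1+w,\dot u_2,\dots,\dot u_m,\dot F)$ is a flex. So $Y(x)$ is constant for generic $x$. By symmetry the same holds when any other vertex is moved.

Given a flex $(u,F)$ at generic $p$, define a rational vector field $\hat u$ by
\[\Phi(x-p_j)\cdot(\hat u(x)-u_j)+F(x-p_j)=0\qquad(3\le j\le d+2).\]
Moving the first vertex shows that $(\hat u(x),u_2,\dots,u_m,F)$ is a flex at $(x,p_2,\dots,p_m)$ for generic $x$. Moving the second vertex then shows that $(\hat u(x),\hat u(x'),u_3,\dots,u_m,F)$ is a flex at $(x,x',p_3,\dots,p_m)$. Hence $(\hat u,F)$ is a global flex. If it is zero, then $\Phi(x-p_j)\cdot u_j=0$ for all $x$ and all $j\ge2$, and it follows that $u=0$.
\end{proof}

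\subsection{Adding a coordinate and two vertices}

Let $\gamma\ne0$ be a rational function on $\bC^d$, homogeneous of degree $\deg\Phi-1$. The \emph{extension} of $(\Phi,\Theta)$ by $\gamma$ is the system $(\Phi',\Theta)$ on $\bC^{d+1}$ with
\[\Phi'(x,y)=(\Phi(x),\gamma(x)y).\]
We write $\sigma'_m$ for its stress dimensions. The map $\psi=\Phi/\gamma$ is homogeneous of degree one, and we set $\psi(0)=0$. Let $\Gamma$ be its set of poles, and put
\[L=\{w\in\bC^d:\psi\cdot w\text{ is a linear form}\},\qquad s=\dim L.\]

\begin{proposition}\label{prop:ext}
Suppose that $s<d$.
\begin{enumerate}[(i)]
\item If $m=2d+1-s$, then $\sigma'_{m+2}\le\sigma_m+1$. The inequality is strict if $\nu_m>\tau$.
\item If $m=2d-s$, then $\sigma'_{m+2}\le\sigma_m$. The inequality is strict if $\nu_m>\tau$, $\sigma_m>0$, $s\le d-2$ and $\Gamma$ is not contained in a hyperplane.
\end{enumerate}
\end{proposition}

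\begin{proof}
\emph{Step 1: a space of functions.}
For $a,b\in\bC^d$ with $a-b\notin\Gamma$, consider the $(2d+2)$-dimensional space of \emph{pairs}
\[f(x)=v_a+\psi(a-x)\cdot w_a,\qquad \tilde f(x)=v_b+\psi(b-x)\cdot w_b,\]
with parameters $v_a,v_b\in\bC$ and $w_a,w_b\in\bC^d$. Write $\Delta=f-\tilde f$.

Suppose that $\Delta=0$. Scaling $x$ to infinity gives $w_a=w_b$. The set of poles of $\psi\cdot w_a$ is then a cone in $\Gamma$ which is invariant under translation by $a-b$, so it is empty and $w_a\in L$. It follows that the pairs with $\Delta=0$ form a space $\Lambda$ of dimension $s+1$. The functions $\Delta$ therefore form a space $\cL$ of dimension $2d+1-s$. For generic $a,b$, the expressions
\[\Delta(a)=v_a-v_b+\psi(a-b)\cdot w_b,\qquad\Delta(b)=v_a-v_b+\psi(a-b)\cdot w_a\]
are independent functionals on $\cL$.

Hence, for generic $p\in(\bC^d)^m$, the map $\Delta\mapsto(\Delta(p_j))_j$ is onto $\bC^m$ when $(a,b)=(p_1,p_2)$, and so also for generic $(a,b)$. In case (i) it is injective. In case (ii) its kernel is spanned by one function $\Delta_0=f_0-\tilde f_0$. When $(a,b)=(p_1,p_2)$, the parameters $w_a^0,w_b^0$ of $\Delta_0$ lie outside $L$. Indeed, $\Delta_0$ is cut out by generic points from the space $\{\Delta(a)=\Delta(b)=0\}$, and this space contains members with $w_a=w_b\notin L$.

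\emph{Step 2: a special placement.}
Place $m+2$ vertices at
\[(p_1,0),\ \dots,\ (p_m,0),\ (a,y_a),\ (b,y_b),\]
with $p,a,b,y_a,y_b$ generic. A flex of this placement restricts to a flex $(u,F)$ at $p$. Write its velocities as $(u_j,v_j)$, $(u_1+y_aw_a,v_a)$ and $(u_2+y_bw_b,v_b)$. With $H=F/\gamma$, put
\begin{align*}
r_a(j)&=\psi(a-p_j)\cdot(u_1-u_j)+H(a-p_j),\\
r_b(j)&=\psi(b-p_j)\cdot(u_2-u_j)+H(b-p_j),\\
Q(z)&=\psi(z)\cdot(u_1-u_2)+H(z).
\end{align*}
The $2m+1$ new equations become
\begin{gather}
v_j=f(p_j)+r_a(j)/y_a=\tilde f(p_j)+r_b(j)/y_b\qquad(1\le j\le m),\label{eq:star}\\
Q(a-b)+y_a\Delta(b)-y_b\Delta(a)=0.\label{eq:ab}
\end{gather}
If $(u,F)=0$, they impose $m+1\ge\dim\cL$ conditions on $\Delta$, of which one is a non-zero functional and the rest are evaluations at generic points. So $\Delta=0$, and the solutions form the space $\Lambda$. Let $e$ be the codimension of the space of those flexes at $p$ which extend. By \eqref{eq:count}, the stresses of the special placement have dimension
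\[\sigma_m+m-2d+s-e.\]
This is an upper bound for $\sigma'_{m+2}$, and both weak inequalities follow.

For the rest of the proof, suppose that equality holds, and in case (ii) assume the further hypotheses on $\sigma_m$, $s$ and $\Gamma$. Then $e=0$ and the special placement has the generic rank. Since $m\ge d+2$, it suffices to verify \eqref{eq:first}.

\emph{Step 3: an identity.}
Fix a flex $(u,F)$ at $p$. Choose pairs whose differences satisfy $\Delta_a(p_j)=r_a(j)$ and $\Delta_b(p_j)=r_b(j)$ for all $j$, and put
\[M=Q(a-b)-\Delta_a(b)-\Delta_b(a).\]
By \eqref{eq:star}, an extension of $(u,F)$ has $\Delta=\Delta_b/y_b-\Delta_a/y_a+\theta\Delta_0$ for a scalar $\theta$, the last term being absent in case (i). So \eqref{eq:ab} reads
\begin{equation}\label{eq:quad}
y_ay_bM+y_a^2\Delta_b(b)+y_b^2\Delta_a(a)+\theta y_ay_b\big(y_a\Delta_0(b)-y_b\Delta_0(a)\big)=0.
\end{equation}
As $y_a,y_b$ are generic, in case (i) we obtain $M=0$. In case (ii) we shall prove that
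\begin{equation}\label{eq:id}
\Delta_0(a)\Delta_0(b)M+\Delta_0(a)^2\Delta_b(b)+\Delta_0(b)^2\Delta_a(a)=0.
\end{equation}

Let $\omega$ be a non-zero stress at $p$, and let $i$ be an end of an edge in its support. Extended by zero, $\omega$ is a stress of the special placement. The rank is constant near that placement, so every flex of it can be continued differentiably as $(p_i,0)$ moves to $(p_i,\eps)$. Differentiating the equations and applying $\omega$ gives
\[h(v):=\sum_{j\ne i}\omega_{ij}\gamma(p_i-p_j)(v_i-v_j)=0,\]
where $\omega_{ij}$ is the coefficient of the equation written with $i$ first. The functional $h=\sum_jh_jv_j$ is non-zero and depends only on $p$. Write $h(f)=\sum_jh_jf(p_j)$. This vanishes on $\Lambda$, since the members of $\Lambda$ are flexes.

We claim that $h(f_0)\ne0$ for generic $a,b$. Write $\psi=\psi_0/\pi$ in lowest terms, so that $\Gamma=\{\pi=0\}$. The cone $\Gamma$ is not a linear subspace, so there are $\xi,\eta\in\Gamma$ with $\xi-\eta\notin\Gamma$ and $\psi_0(\xi),\psi_0(\eta)\ne0$. We fix these independently of $p$. Take $j$ with $h_j\ne0$. When $(a,b)=(p_j+\xi,p_j+\eta)$, the expressions $\psi_0(\xi)\cdot w_a$ and $\psi_0(\eta)\cdot w_b$ vanish on $\Lambda$ and are independent functionals on $\cL$. As $p$ is generic, they remain independent together with the $m-1$ evaluations $\Delta(p_r)$, $r\ne j$. For nearby $(a,b)$ consider the linear equations $\Delta(p_r)=0$ for $r\ne j$, and
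\[\pi(a-p_j)(v_a-1)+\psi_0(a-p_j)\cdot w_a=0=\pi(b-p_j)(v_b-1)+\psi_0(b-p_j)\cdot w_b.\]
As $(a,b)\to(p_j+\xi,p_j+\eta)$, their matrix tends to one of full row rank and their constant terms tend to zero. So they have solutions whose parameters tend to zero. For generic $(a,b)$ such a solution has $f(p_j)=\tilde f(p_j)=1$, and hence is a multiple of $(f_0,\tilde f_0)$ modulo $\Lambda$. Since $h(f)\to h_j\ne0$, the claim follows.

By the claim and \eqref{eq:star}, the equation $h(v)=0$ gives $\theta=\theta_1/y_a+\theta_2/y_b$ with $\theta_1,\theta_2$ independent of $y_a,y_b$. Thus \eqref{eq:quad} is a polynomial identity in $y_a,y_b$. Substituting $y_a=\Delta_0(a)$ and $y_b=\Delta_0(b)$ proves \eqref{eq:id}.

\emph{Step 4: a limit.}
Now let $\xi,\eta\in\bC^d$ be generic, and put $a=p_1+\eps\xi$ and $b=p_2+\eps\eta$. Since $\psi(\eps\xi)=\eps\psi(\xi)$, the map from parameters to $(\Delta(p_j))_j$ is analytic in $\eps$. At $\eps=0$ it is surjective and independent of $\xi,\eta$. Choose the pairs for $\Delta_a$ and $\Delta_b$ in a fixed complement to its kernel at $\eps=0$, and choose $(f_0,\tilde f_0)$ analytic in $\eps$ with value at $\eps=0$ independent of $\xi,\eta$.

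As $(u,F)$ is a flex, $r_a=\eps\,r(\xi)+O(\eps^2)$, where $r(\xi)$ is linear in $\xi$. Here $r(\xi)_1=0$, because $r_a(1)=\eps^2H(\xi)$. For $j\ge2$, $r(\xi)_j$ is the left side of \eqref{eq:first} divided by $\gamma(p_1-p_j)$. Hence the parameters of $\Delta_a$ equal $\eps$ times a linear function of $\xi$, up to $O(\eps^2)$. In particular its parameter $w_b$ is $\eps N\xi+O(\eps^2)$ for a matrix $N$. Similarly the parameters of $\Delta_b$ are, to first order, $\eps$ times a linear function of $\eta$.

For any pair with bounded parameters,
\begin{align*}
\Delta(b)-\Delta(p_2)&=\eps\big(\psi(\eta)\cdot w_b+\partial_\eta f(p_2)\big)+O(\eps^2),\\
\Delta(a)-\Delta(p_1)&=-\eps\big(\psi(\xi)\cdot w_a+\partial_\xi\tilde f(p_1)\big)+O(\eps^2).
\end{align*}
Also $\Delta_a(p_2)=Q(a-p_2)$, $\Delta_b(p_1)=Q(p_1-b)$ and $Q(p_1-p_2)=0$. Therefore
\begin{gather*}
M=-\eps^2\big(\psi(\eta)\cdot N\xi+\ell_\xi(\eta)\big)+O(\eps^3),\\
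\Delta_a(a)=\eps^2q_1(\xi)+O(\eps^3),\qquad\Delta_b(b)=\eps^2q_2(\eta)+O(\eps^3),
\end{gather*}
where $\ell_\xi$ is a linear form for each $\xi$, and $q_1,q_2$ are rational functions. In case (i), $M=0$ gives $N\xi\in L$.

In case (ii) we have $\Delta_0(a)=\eps A(\xi)+O(\eps^2)$ and $\Delta_0(b)=\eps B(\eta)+O(\eps^2)$. Up to linear forms, $A=-\psi\cdot w_a^0$ and $B=\psi\cdot w_b^0$, so neither is linear, by Step~1. The leading term of \eqref{eq:id} gives
\[\psi(\eta)\cdot N\xi+\ell_\xi(\eta)=A(\xi)\frac{q_2(\eta)}{B(\eta)}+\frac{q_1(\xi)}{A(\xi)}B(\eta).\]
Regard both sides as functions of $\eta$, modulo $B$ and the linear forms. The left side is then linear in $\xi$, while the right side is $A(\xi)$ times a fixed class. So both vanish, and $N\xi\in L+\bC w_b^0$.

The coefficient of $\eps$ in the pair for $\Delta_a$ is a pair based at $(p_1,p_2)$, with $\Delta(p_j)=r(\xi)_j$ and $w_b=N\xi$. Subtracting a member of $\Lambda$ and, in case (ii), a multiple of $(f_0,\tilde f_0)$, we can make $\tilde f=0$. Then $r(\xi)_j=v_a+\psi(p_1-p_j)\cdot w_a$ for all $j$, and $j=1$ gives $v_a=0$. This is \eqref{eq:first} for generic $\xi$, and so for all $\xi$ by linearity. By Lemma~\ref{lem:global}, $\nu_m\le\tau$.
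\end{proof}

\section{Root coordinates}\label{sec:roots}

In this section $c$ is a model. We degenerate the rigidity matrix to an iterated extension of the system $(c,0)$ and deduce \eqref{eq:goal}.

\subsection{The systems $\Phi_B$}

Write $x\in X$ as $x^++x^-$, with $x^+$ hermitian and $x^-$ skew-hermitian. Up to normalisation, those of the following functions which are non-zero on $X$ are orthonormal coordinates $y_\beta$ on $\fa^\perp$. Each has an associated \emph{root} $\alpha$, which we regard both as a linear form and as a vector in $\bR^n$.
\[
\begin{array}{c|c|c}
\text{root}&\text{primary coordinate}&\text{secondary coordinate}\\\hline
\lambda_i-\lambda_j\ (i<j)&\re x^+_{ij}&\im x^+_{ij}\\
\lambda_i+\lambda_j\ (i<j)&\re x^-_{ij}&\im x^-_{ij}\\
2\lambda_i&\im x^-_{ii}&
\end{array}
\]
Secondary coordinates occur only for $\bF=\bC$; let $\delta_X$ be their number. If $y_\beta$ has root $\alpha$, put $\gamma_\beta=\alpha(c(\lambda))/\alpha(\lambda)$. This is non-zero by (M1). For a set $B$ of these coordinates, define
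\[\Phi_B(\lambda,y)=\big(c(\lambda),(\gamma_\beta(\lambda)y_\beta)_{\beta\in B}\big)\]
on $\bC^d$, where $d=n+|B|$. Its coordinates are linearly independent by (M1). Let $\delta(B)$ be the number of roots which have two coordinates in $B$.

\begin{lemma}\label{lem:tower}
Let $\Theta$ consist of cubic forms in $(y_\beta)_{\beta\in B}$ with coefficients rational in $\lambda$.
\begin{enumerate}[(i)]
\item The extension of $(\Phi_B,\Theta)$ by a coordinate $\beta\notin B$ has $s=2$ if $B$ contains a coordinate with the same root, and $s=1$ otherwise.
\item The system $(\Phi_B,\Theta)$ has $\tau\le2d-n+\delta(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ have root $\alpha$. If $c\cdot w=\gamma_\beta\,\ell(\lambda)$ with $\ell$ linear, then $w\otimes\alpha=\alpha\otimes\ell$ by (M1), so $(w,\ell)$ is a multiple of $(\alpha,\alpha)$. In particular, $\gamma_\beta$ and $\gamma_{\beta'}$ are proportional only if the roots agree. Part (i) follows.

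Let $(\hat u,F)$ be a global flex and let $A$ be the derivative of $\hat u$ at a generic point. Letting $x\to x'$ in the defining identity gives $\Phi_B(z)\cdot Az+F(z)=0$ for all $z$. Compare degrees in $y$. Degree three gives $F=0$, and degree zero shows that the $\lambda$-block of $A$ is zero. By the first paragraph, degrees one and two confine $A$ to a fixed space of skew-symmetric matrices, with one parameter for each $\beta\in B$ and one for each root occurring twice. A vector field with skew-symmetric derivative is affine. Hence $\tau\le d+|B|+\delta(B)$.
\end{proof}

\subsection{Degeneration of the rigidity matrix}

Let $B_1$ be the set of all the coordinates $y_\beta$. Let $B_0$ consist of the primary coordinates and, if $\bF=\bC$, the $n-1$ coordinates $\im x^+_{1j}$.

\begin{lemma}\label{lem:degen}
There is a space $\Theta_X$ of cubic forms in $(y_\beta)_{\beta\in B_0}$ such that the equations \eqref{eq:flex} of the system $(\Phi_{B_1},\Theta_X)$ indexed by $E(G_X)$ have generic rank at most $\rho(G_X)$. We have $\Theta_X=0$ if $\bF=\bR$, and $\dim\Theta_X=\delta_X-(n-1)$ if $\bF=\bC$.
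\end{lemma}

\begin{proof}
Let $\lambda\in\fa$ be regular and let $y\in\fa^\perp$ be small. Then $x=\lambda+y$ can be written as $\kappa\mu$ with $\kappa\in\cK$ near the identity and $\mu=\lambda+O(|y|^2)\in\fa$. Put $\varphi_c(x)=\kappa\,c(\mu)$.

To expand $\varphi_c$, let $\hat x=x$ if $X=\cH_n(\bF)$. If $X=\cM_n(\bF)$, let
\[\hat x=\begin{pmatrix}x^+&-x^-\\x^-&-x^+\end{pmatrix},\]
with indices $1,\dots,n,-1,\dots,-n$, and put $\lambda_{-i}=-\lambda_i$ and $c_{-i}=-c_i$. This hermitian matrix is conjugate, by a fixed unitary, to $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$. In both cases $\widehat{\varphi_c(x)}$ is obtained by applying to $\hat x$ the interpolating polynomial which sends each $\mu_a$ to $c_a(\mu)$. This polynomial differs by $O(|y|^2)$ from the one for $\lambda$, whose divided differences at $\lambda_a,\lambda_b,\dots$ we denote by $f[a,b,\dots]$. Expanding powers of $\hat\lambda+\hat y$ gives, for $a\ne b$,
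\begin{equation}\label{eq:expand}
\widehat{\varphi_c(x)}_{ab}=f[a,b]\,\hat y_{ab}+\sum_rf[a,r,b]\,\hat y_{ar}\hat y_{rb}+O(|y|^3).
\end{equation}
Thus $\varphi_c(x)$ has $\beta$-coordinate $\gamma_\beta(\lambda)y_\beta+O(|y|^2)$, and its $\fa$-component tends to $c(\lambda)$.

Suppose that $\bF=\bC$. Take real antisymmetric matrices $\theta^\pm$ with $\theta^+_{1j}=0$ for all $j$; for $\cH_n(\bC)$ only $\theta^+$ is used. These form a space of dimension $\delta_X-(n-1)$. Let $J_\theta\colon X\to X$ multiply each entry $x^\pm_{ij}$ by $\mathrm i\,\theta^\pm_{ij}$. It multiplies $\hat x_{ab}$ by $\mathrm i\,\theta_{ab}$, where $\theta_{ij}=\theta_{-i,-j}=\theta^+_{ij}$ and $\theta_{-i,j}=\theta_{i,-j}=\theta^-_{ij}$. By \eqref{eq:expand}, $\ip{\varphi_c(x)}{J_\theta x}$ equals a fixed non-zero multiple of
\[\sum_{a<b<r}f[a,b,r]\,(\theta_{ab}+\theta_{br}+\theta_{ra})\im(\hat y_{ab}\hat y_{br}\hat y_{ra}),\]
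up to $O(|y|^4)$. Let $F_\theta$ be this cubic form with the coordinates outside $B_0$ set to zero, and let $\Theta_X$ be the span of the $F_\theta$.

For $\cM_n(\bC)$, the triples $\{a,b,r\}$ and $\{-a,-b,-r\}$ contribute equally to the sum. Hence, up to non-zero constants, the coefficients in $F_\theta$ of
\[\re x^+_{1i}\,\re x^+_{ij}\,\im x^+_{1j}\quad(1<i<j)\qquad\text{and}\qquad\re x^+_{ij}\,\re x^-_{ij}\,\im x^-_{jj}\quad(i<j)\]
are $f[1,i,j]\,\theta^+_{ij}$ and $f[i,j,-j](\theta^+_{ij}-\theta^-_{ij})$. For $\cH_n(\bC)$ only the first occurs. The numerators of these divided differences are $(c_i-c_1)(\lambda_j-\lambda_1)-(c_j-c_1)(\lambda_i-\lambda_1)$ and $c_i\lambda_j-c_j\lambda_i$, which are non-zero by (M1). So $\theta\mapsto F_\theta$ is injective, and $\Theta_X$ has the stated dimension.

Now place vertex $i$ at $p_i=\lambda^i+\eps^2y^i+\eps^3z^i$, where $\lambda^i\in\fa$, the vector $y^i$ is supported on $B_0$, the vector $z^i$ is supported on $B_1\setminus B_0$, and all are generic. Put $v_e=\varphi_c(p_e)$. By Proposition~\ref{prop:poly}, $\rank R(v)\le\rho(G_X)$ for small $\eps$. The vectors $(\ip{v_e}{J_\theta p_e})_e$ lie in the range of $R(v)$, so they can be appended as columns without changing the rank. Divide the columns for $B_0$ by $\eps^2$, those for $B_1\setminus B_0$ by $\eps^3$, and the appended ones by $\eps^6$. As $\eps\to0$ we obtain the matrix of $(\Phi_{B_1},\Theta_X)$ at the generic points $\lambda^i+y^i+z^i$. The rank cannot increase in the limit.
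\end{proof}

\subsection{The induction}

\begin{theorem}\label{thm:A}
If \textup{(A)} holds, then $\rho(G_X)=|E(G_X)|$.
\end{theorem}

\begin{proof}
Take a model $c$, by Proposition~\ref{prop:model}. By Lemma~\ref{lem:degen}, it suffices to show that the equations of $(\Phi_{B_1},\Theta_X)$ indexed by $E(G_X)$ are generically independent.

Begin with $B=\emptyset$ and $\Theta=0$, so that $d=n$. For generic $p$, the vectors $c(p_i-p_{j+1})$ with $i\le j$ have rank $\min\{j,n\}$. Adding the vertices one at a time therefore gives
\[\sigma_{2n-1}\le\tbinom{n-1}2,\qquad\sigma_{2n}\le\tbinom n2.\]
Adjoin the primary coordinates one at a time, starting with the $\binom n2$ coordinates $\re x^+_{ij}$. By Lemma~\ref{lem:tower}, each step has $s=1$ and $\tau\le2d-n$, while \eqref{eq:count} gives
\[\nu_{2d-1}=2d-1+\sigma_{2d-1}>\tau.\]
By Proposition~\ref{prop:ext}(ii), $\sigma_{2d-1}$ never increases. If $n=2$, it is zero from the start. If $n\ge3$ then, by (M2), it decreases at each of the first $\binom n2$ steps for as long as it is positive. So $\sigma_{2d-1}=0$ once all the primary coordinates are present.

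Suppose that $\bF=\bR$, so that $B=B_1$ and $d=k$ at this point. We also have $\nu_{2d}=d+\sigma_{2d}$ at each step, and this exceeds $\tau$ if $\sigma_{2d}>d-n$. By Proposition~\ref{prop:ext}(i), the bound
\[\sigma_{2d}\le\max\big\{\tbinom n2,\,d-n\big\}\]
is preserved. Thus $\sigma_{2k}\le k-n$ at the end. The equations for $K_{2k-1}$ are independent, and so remain independent after adding some $2k-1-(k-n)=k+n-1$ edges at the last vertex. By symmetry, any such set of edges will do.

Suppose that $\bF=\bC$. Adjoin the $n-1$ coordinates $\im x^+_{1j}$. Then replace $\Theta=0$ by $\Theta_X$, which creates no stress, and adjoin the remaining coordinates. Each step has $s=2$. Before each step $\delta(B)<n-1+\dim\Theta$, so
\[\nu_{2d-1}\ge2d-1+\dim\Theta>2d-n+\delta(B)\ge\tau.\]
By Proposition~\ref{prop:ext}(i) with $m=2d-1$, the equality $\sigma_{2d-1}=0$ is preserved. At the end $\sigma_{2k-1}=0$, as required.
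\end{proof}

\section{Application to complete graphs}\label{sec:complete}

By Lemma~\ref{lem:A} and Theorem~\ref{thm:A}, it remains to prove \eqref{eq:goal} in three spaces of $2\times2$ matrices when (A) fails. We do this directly and then deduce the main theorem.

\subsection{Small matrices}

In this subsection $X$ is $\cH_2(\bR)$, $\cH_2(\bC)$ or $\cM_2(\bR)$. Let $X_2$ be the space of hermitian matrices in $X$ of trace zero, and let $X_1=X_2^\perp$. The dimensions $(d_1,d_2)$ of these spaces are $(1,2)$, $(1,3)$ and $(2,2)$ respectively. The singular values of $x_1+x_2$ are $|t\pm r|/\sqrt2$, where $t$ and $r$ are the Frobenius norms of $x_1$ and $x_2$. Thus $\|x_1+x_2\|=\tilde g(t,r)$, where $\tilde g$ is $g$ written in the coordinates $(\lambda_1\pm\lambda_2)/\sqrt2$. The norm $\tilde g$ is again invariant under permutations and sign changes.

\begin{lemma}\label{lem:cases}
If \textup{(A)} fails, then either $\tilde g^2=at^2+br^2$ on a non-empty open set, for some $a,b>0$, or $\|\cdot\|$ is a multiple of the trace norm.
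\end{lemma}

\begin{proof}
The group $W$ contains the map $r\mapsto-r$. So every non-empty open subset of the quadrant $t,r>0$ contains a disc $O'$ such that $\fg(O')$ contains a non-zero matrix which is diagonal or antidiagonal in the coordinates $(t,r)$. On $O'$ we then have
\[bt\,\tilde g_t=ar\,\tilde g_r\qquad\text{or}\qquad br\,\tilde g_t=at\,\tilde g_r,\qquad(a,b)\ne0.\]
Suppose that $ab\ne0$. Since $\tilde g_t,\tilde g_r\ge0$, we may take $a,b>0$. By Euler's identity, the first equation makes $\tilde g$ a multiple of $(t^ar^b)^{1/(a+b)}$, which is not convex. The second makes $\tilde g^2$ a multiple of $at^2+br^2$.

If $ab=0$ for all these discs, then $\tilde g_t\tilde g_r=0$ wherever the gradient exists in the quadrant, by continuity. A norm is the supremum of its gradients, so $\tilde g$ is a multiple of $\max\{t,r\}$. This is a multiple of the trace norm.
\end{proof}

\begin{proposition}\label{prop:small}
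For $X\in\{\cH_2(\bR),\cH_2(\bC),\cM_2(\bR)\}$ we have $\rho(G_X)=|E(G_X)|$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:A}, we need only consider the two cases of Lemma~\ref{lem:cases}.

In the first case there is an inner product $\ip\cdot\cdot_0$, obtained by rescaling $X_1$ and $X_2$, whose norm agrees with $\|\cdot\|$ on a non-empty open cone $C=-C$. At a point $z=z_1+z_2\in D$ with $z_1,z_2\ne0$, the derivative of $\|\cdot\|$ has the form $u\mapsto\alpha\ip{z_1}u_0+\beta\ip{z_2}u_0$. We can choose $z$ with $\alpha\ne\beta$. Otherwise the two norms would agree everywhere, and the symmetry of $\tilde g$ would make $\|\cdot\|$ a multiple of the Frobenius norm.

The constants $\alpha,\beta$ are the same throughout the orbit of $z$ under $O(X_1)\times O(X_2)$. If $A$ is skew-symmetric for $\ip\cdot\cdot_0$, with off-diagonal block $A_{12}\colon X_2\to X_1$, then
\[\ip{\varphi(z)}{Az}=(\alpha-\beta)\ip{z_1}{A_{12}z_2}_0.\]
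So the orbit contains $d_1d_2$ points $z^i$ for which these functionals of $A$ are independent.

The graph $G_X$ is the union of a matching with $d_1d_2$ edges and a graph $G'$ which is generically minimally rigid in Euclidean $k$-space. For $\cH_2(\bR)$, $G'$ is the octahedron \cite{gluck}. For $\cH_2(\bC)$, it is the cone over the octahedron \cite{whiteley}. For $\cM_2(\bR)$, it is this cone with a further vertex of degree four, adjacent to four vertices other than the apex. Fix $x_0\in C$ and a small $\eps>0$. Place the $i$th matched pair at $ix_0+\eps z^i$ and $ix_0$, and any remaining vertex at a different multiple of $x_0$. Then perturb to a generic well-positioned placement. All edges of $G'$ have directions in $C$, so their rows are independent and their common kernel consists of the Euclidean infinitesimal motions. By continuity of $\varphi$, the matching imposes $d_1d_2$ independent conditions on these motions. This proves \eqref{eq:goal}.

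For the trace norm on $\cH_2(\bR)$ and $\cH_2(\bC)$, Kitson and Levene \cite[Section~5]{kit-lev} give full, well-positioned and minimally infinitesimally rigid placements of $K_6-e$ and $K_7$. These are the graphs $G_X$, and \eqref{eq:goal} follows.

Finally, consider $\cM_2(\bR)$ with the norm $\max\{t,r\}$. Give an edge colour $1$ if $t>r$ and colour $2$ if $r>t$. The rigidity matrix is then the direct sum of the Euclidean rigidity matrices of the two colour classes, in the planes $X_1$ and $X_2$. In the coordinates $(t,r)$ on $\fa$, take
\[a=(1,-2),\quad b=(-2,-1),\quad c=(2,1),\quad d=(-1,2).\]
The edges $ab,bc,cd$ have colour $1$ and the edges $ca,ad,db$ have colour $2$. Add points $a',b',c',d'$ close to these, so that $cc'$ has colour $1$ and $aa',bb',dd'$ have colour $2$, and perturb to a generic placement. Each colour class contains a spanning subgraph built from an edge, $cc'$ or $aa'$ respectively, by adding vertices of degree two. So $K_8$ has rank $13+13=26$. After $d'$ is deleted, each colour class can be built by adding vertices of degree at most two. So the $21$ rows of $K_7$ are independent. They extend to a basis using five edges at $d'$, which gives $G_X$.
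\end{proof}

\subsection{The smallest rigid graphs}

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $X\in\{\cM_n(\bF),\cH_n(\bF)\}$ have real dimension $k$, and let $\|\cdot\|$ be a unitarily invariant norm which is not a multiple of the Frobenius norm. Put $l=2k-n$ if $\bF=\bR$ and $l=2k-1$ if $\bF=\bC$.
\begin{enumerate}[(i)]
\item The graph $G_X$ has a full, well-positioned and minimally infinitesimally rigid placement in $(X,\|\cdot\|)$.
\item For every $m\ge2$ we have $\rho(K_m)=\min\{\binom m2,km-l\}$.
\item For $m\ge3$, the graph $K_m$ has a full, well-positioned and infinitesimally rigid placement in $(X,\|\cdot\|)$ if and only if $m\ge2k$ when $\bF=\bR$, or $m\ge2k-1$ when $\bF=\bC$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:A}, Theorem~\ref{thm:A} and Proposition~\ref{prop:small}, equation \eqref{eq:goal} holds in all cases. Choose a placement of $G_X$ of maximal rank, in general position and with all differences in $D$. It affinely spans $X$, so it is full, and the translations and $\cK$ give an $l$-dimensional space of trivial flexes. By \eqref{eq:goal}, the rows of the rigidity matrix are independent and its kernel has dimension $l$. This proves (i). It also shows that the infinitesimal rigid motions of $X$ form a space of dimension $l$.

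The same placement is infinitesimally rigid for the complete graph on $V(G_X)$. Suppose that $(K_m,p)$ is well-positioned, infinitesimally rigid and in general position, with $m\ge2k-1$. Then the vectors $\varphi(p_1-p_j)$ span $X$. Otherwise there would be a non-zero flex supported at the first vertex, and this is not trivial because the other vertices affinely span $X$. By continuity of $\varphi$, adding a suitably general point close to $p_1$ gives a placement of $K_{m+1}$ with the same properties. So $K_m$ has a full, well-positioned and infinitesimally rigid placement for every $m\ge|V(G_X)|$. The trivial flexes show that its rank $km-l$ is maximal.

For $2\le m\le2k-1$, $K_m$ is a subgraph of $G_X$, so $\rho(K_m)=\binom m2$. In this range $\binom m2\le km-l$, with equality only if $\bF=\bC$ and $m\in\{2,2k-1\}$. This completes (ii). A full, well-positioned and infinitesimally rigid placement has rank $km-l$, so (iii) follows as well.
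\end{proof}

\begin{remark}
Part (iii) contains the conjecture of Kitson and Levene. It applies, for example, to every Schatten $q$-norm with $1\le q\le\infty$ and $q\ne2$, and to every Ky Fan norm. For $n=3$ the smallest rigid complete graphs in $\cH_3(\bR)$, $\cM_3(\bR)$, $\cH_3(\bC)$ and $\cM_3(\bC)$ are $K_{12}$, $K_{18}$, $K_{17}$ and $K_{35}$. The theorem does not characterise all minimally rigid graphs. In general that class depends on more than the counts $k$ and $l$; see \cite{dew-kit} for the trace norm on $\cH_2(\bR)$.
\end{remark}

\end{document}
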